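\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Splitting Brauer classes by genus one curves]%
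{Splitting Brauer classes by genus one curves with given Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Antieau, Auel and Scavia have shown that every Brauer class over a
number field is split by some genus one curve. We determine which
classes are split by a genus one curve with a given Jacobian. For every
elliptic curve the obvious local conditions are sufficient, provided
the order of the class is divisible by neither $4$ nor $9$. We give an
example of order $8$ where they are not sufficient. We also show that
any ten Brauer classes are split by a single genus one curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $C/K$ a smooth projective curve of genus
one. We say that $C$ {\em splits} a class $\alpha \in \Br(K)$ if
$\alpha$ belongs to the relative Brauer group
\[ \Br(C/K) = \ker \big( \Br(K) \to \Br(K(C)) \big). \]
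In this paper we fix an elliptic curve $E/K$, and determine the classes
that are split by a torsor under $E$.

Clark and Saltman asked, over an arbitrary field, whether every Brauer
class is split by a genus one curve. This is true in index at most $5$
(see \cite{dJH}), but Reichstein and Scavia \cite{RS} showed that it is
false in general. Over number fields it was recently proved by Antieau,
Auel and Scavia \cite{AAS}, using the fibration method with the
Jacobian allowed to vary. The finer problem, in which the Jacobian is
prescribed, has been studied by Saltman and by Mackall and Rekuski; see
\cite[Section 1]{AAS}. There are positive results at two extremes. If
$E$ has full level $n$ structure then every class in $\Br(K)[n]$ is
split by a torsor under $E$; see \cite[Theorem C]{AA}. If instead the
image of Galois on $E[2n]$ contains $\SL_2(\Z/2n\Z)$ then there is a
local-global principle; see \cite[Theorem 1.3]{AAS}. Our first theorem
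makes no assumption on the image of Galois.

\begin{Theorem}
\label{thm1}
Let $E/K$ be an elliptic curve. Let $\alpha \in \Br(K)$ have order $n$,
and let its localisation $\alpha_v \in \Br(K_v)$ have order $n_v$. For
each $\ell \in \{2,3\}$ with $\ell^2 \mid n$, suppose that $E$ has good
or split multiplicative reduction at all finite places $v \nmid \ell$
with $\ell \mid n_v$. Then the following are equivalent.
\begin{enumerate}
\item The class $\alpha$ is split by a torsor under $E$.
\item For each place $v$, the class $\alpha_v$ is split by a torsor
under $E$ over $K_v$.
\item For each finite place $v$, of residue characteristic $p$ say,
$E(K_v)$ has a point whose order is the prime-to-$p$ part of $n_v$. For
each real place $v$ with $n_v = 2$, the group $E(K_v)$ is disconnected.
\end{enumerate}
\end{Theorem}

The hypothesis on the reduction of $E$ is empty unless $4$ or $9$
divides $n$. It cannot be dropped altogether.

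\begin{Theorem}
\label{thm2}
There exist a number field $K$, an elliptic curve $E/K$ and a class
$\alpha \in \Br(K)$ of order $8$ that satisfy conditions (ii) and (iii)
of Theorem~\ref{thm1}, but not condition (i).
\end{Theorem}

Both results are explained by a criterion that holds without exception.
A class is split by a torsor under $E$ if and only if, for some
$d \ge 2$, it is in the image of the period-index obstruction map
\[ \Ob_d : H^1(K,E[d]) \to \Br(K). \]
We recall the definition in Section~\ref{sec:ob}. Let
$H^1_{\loc}(K,E[d])$ be the group of classes that are locally trivial
at all but finitely many places.

\begin{Theorem}
\label{thm3}
A class $\alpha \in \Br(K)$ is in the image of $\Ob_d$ if and only if
there are classes $\xi_v \in H^1(K_v,E[d])$ such that
$\Ob_d(\xi_v) = \alpha_v$ for all places $v$, and
\[ \sum_v \inv_v (\xi_v \cup \eta_v) = 0 \quad
   \text{ for all } \eta \in H^1_{\loc}(K,E[d]). \]
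\end{Theorem}

The next two corollaries should be compared with the two parts of
\cite[Theorem 1.3]{AAS}, which assume that the image of Galois contains
$\SL_2(\Z/2n\Z)$.

\begin{Corollary}
Let $X/K$ be a Severi--Brauer variety of dimension $n-1 \ge 2$. Suppose
that $n$ is square-free, or that the image of Galois on $E[n]$ contains
$\SL_2(\Z/n\Z)$. Then $X$ contains a genus one normal curve of degree
$n$ with Jacobian $E$ if and only if the class of $X$ satisfies
condition (iii) of Theorem~\ref{thm1}.
\end{Corollary}
\begin{proof}
Up to a sign, which does not affect (iii), such a curve exists if and
only if the class of $X$ is in the image of $\Ob_n$; see \cite{CFOSS}.
We have $H^1_{\loc}(K,E[n]) = 0$ by Lemma~\ref{lem:vanish}. We may
therefore apply Theorem~\ref{thm3}, together with
Lemmas~\ref{lem:local} and~\ref{lem:crit}.
\end{proof}

\begin{Corollary}
Let $j \in K$, and let $\alpha \in \Br(K)$ have order divisible by
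neither $4$ nor $9$. Then $\alpha$ is split by a genus one curve whose
Jacobian has $j$-invariant $j$ if and only if the same is true over
every completion of $K$.
\end{Corollary}
\begin{proof}
The elliptic curves over a field $F \supset K$ with this $j$-invariant
are parametrised by $F^\times/(F^\times)^w$, where $w \in \{2,4,6\}$
depends only on $j$. By weak approximation we may prescribe $E$ at the
finitely many places where $\alpha_v \not= 0$. We then apply
Theorem~\ref{thm1}.
\end{proof}

If the Jacobian is allowed to vary then the same method gives the
following result. The case of one class is \cite[Theorem 1.1]{AAS}.

\begin{Theorem}
\label{thm4}
Let $\alpha_1, \ldots, \alpha_{10} \in \Br(K)[n]$. Then there is a
genus one curve $C/K$, of period dividing $n$, that splits all of
$\alpha_1, \ldots, \alpha_{10}$.
\end{Theorem}

This answers, for products of at most ten projective linear groups over
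a number field, the question of Ofek, Reichstein and Scavia \cite{ORS}
on splitting torsors by genus one curves. We do not know whether ten
can be replaced by an arbitrary integer. If it can, then the ranks of
elliptic curves over $K$ are unbounded. Indeed $\Br(K)$ contains
$(\Z/2\Z)^r$ for every $r$, whereas~\eqref{picbr} below shows that
$\Br(C/K)$ is generated by $R+3$ elements, where $R$ is the rank of the
Jacobian of $C$.

For $d \ge 3$, Theorem~\ref{thm3} concerns rational points on a
homogeneous space with finite solvable stabiliser. It therefore
overlaps with the theorem of Demeio, used in \cite{AAS}, that the
Brauer--Manin obstruction is the only one for such spaces. We give a
direct proof using Poitou--Tate duality and Chebotarev's theorem. This
also lets us control the Tate pairing, as is needed for
Theorem~\ref{thm4}. For the role of the Tate pairing in computing
$\Br(C/K)$ see \cite{CK,L}. Auxiliary primes and reciprocity were used
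to control the obstruction map by Clark and Sharif \cite{CS,Sharif}.
The group $H^1_{\loc}(K,E[d])$ is familiar from the work of Dvornicich
and Zannier \cite{DZ} on local-global divisibility.

In Sections~\ref{sec:ob} and~\ref{sec:loc} we collect the facts we need
about $\Ob_d$ and $H^1_{\loc}(K,E[d])$. The main construction is in
Section~\ref{sec:con}, where we prove Theorem~\ref{thm3}.
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm4} are proved in
Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf4}.

\section{The obstruction map}
\label{sec:ob}

In this section we recall the definition of $\Ob_d$, and its properties
over local fields. We write $G_F$ for the absolute Galois group of a
field $F$.

\subsection{Definition}
Let $E$ be an elliptic curve over a field $F$ of characteristic zero,
and let $C$ be a torsor under $E$. There is an exact sequence
\begin{equation}
\label{picbr}
0 \to \Pic C \to (\Pic \Cbar)^{G_F}
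  \stackrel{\partial}{\longrightarrow} \Br(F) \to \Br(C).
\end{equation}
Since $\Br(C)$ injects into $\Br(F(C))$, the image of $\partial$ is
$\Br(C/F)$. We also have the Kummer exact sequence
\[ 0 \to E(F)/dE(F) \stackrel{\delta}{\longrightarrow} H^1(F,E[d])
   \to H^1(F,E)[d] \to 0. \]
We write $\delta_d$ for $\delta$ when it is necessary to specify $d$.

The group $E[d]$ acts by translation on the pair $(E,[d(0)])$. Twisting
by $\xi \in H^1(F,E[d])$ gives a torsor $C_\xi$, representing the image
of $\xi$ in $H^1(F,E)$, and a Galois invariant divisor class $L_\xi$ of
degree $d$ on $C_\xi$. Every such pair arises in this way; see
\cite{CFOSS,ON}. The obstruction map is defined by
$\Ob_d(\xi) = \partial(L_\xi)$. Adding an $F$-rational divisor to a
divisor class does not change its image under $\partial$. Therefore a
Brauer class is split by a torsor under $E$ if and only if it is in the
image of $\Ob_d$ for some $d \ge 2$.

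Cup product and the Weil pairing $e_d$ define a symmetric pairing
$\cup$ on $H^1(F,E[d])$ with values in $\Br(F)$. With a suitable sign
convention for $e_d$, it is shown in \cite{ON,Z} that
\begin{equation}
\label{quad}
\Ob_d(\xi + \eta) = \Ob_d(\xi) + \Ob_d(\eta) + \xi \cup \eta.
\end{equation}
Since $E$ has a rational point, $\Ob_d$ vanishes on the image of
$\delta$. In particular $\delta P \cup \delta Q = 0$ for all
$P,Q \in E(F)$.

If $m \mid d$ then we write $\iota : E[m] \to E[d]$ for the inclusion,
and $\pi : E[d] \to E[m]$ for multiplication by $d/m$. The map induced
by $\iota$ sends $(C,L)$ to $(C,(d/m)L)$. This, and the compatibility
of the Weil pairings, give
\begin{equation}
\label{level}
\Ob_d(\iota \eta) = (d/m) \Ob_m(\eta), \qquad
\xi \cup \iota \eta = \pi \xi \cup \eta, \qquad
\pi \delta_d = \delta_m.
\end{equation}
The Tate pairing $E(F) \times H^1(F,E) \to \Br(F)$ is given by
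$\langle P, C_\xi \rangle = \delta P \cup \xi$. By~\eqref{quad} we have
\begin{equation}
\label{shift}
\Ob_d(\xi + \delta P) = \Ob_d(\xi) + \langle P, C_\xi \rangle.
\end{equation}
It follows that $\langle P,C \rangle \in \Br(C/F)$ for all
$P \in E(F)$.

\subsection{Local fields}
Let $F = K_v$. We use Tate local duality in the following form; see
\cite[Chapter I, Sections 2 and 3]{Milne}. The pairing
$\inv_v(\xi \cup \eta)$ on the finite group $H^1(F,E[d])$ is perfect,
and the image of $\delta$ is its own annihilator. Thus the Tate pairing
identifies $H^1(F,E)[d]$ with the character group of $E(F)/dE(F)$.

\begin{Lemma}
\label{lem:local}
Let $C$ have order $e$ in $H^1(F,E)$. Then
\[ \Br(C/F) = \{ \langle P,C \rangle : P \in E(F) \} = \Br(F)[e]. \]
If $e \mid d$ then, as $\xi$ runs over the lifts of $C$ to
$H^1(F,E[d])$, the class $\Ob_d(\xi)$ runs over $\Br(F)[e]$.
\end{Lemma}
\begin{proof}
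By duality the character $\langle - ,C \rangle$ has order $e$, and so
has image $\Br(F)[e]$. By a theorem of Lichtenbaum \cite{L}, which is
clear in the archimedean case, $C$ has an $F$-rational divisor of
degree $e$. Therefore $e$ kills $\Br(C/F)$. The last statement follows
from~\eqref{shift}.
\end{proof}

\begin{Lemma}
\label{lem:crit}
Conditions (ii) and (iii) of Theorem~\ref{thm1} are each equivalent to
the existence, for every $v$, of an element of order $n_v$ in
$H^1(K_v,E)$.
\end{Lemma}
\begin{proof}
For (ii) this follows from Lemma~\ref{lem:local}. For (iii) we must
decide when $E(K_v)$ has a character of order $n_v$. If $v \mid p$ then
$E(K_v)$ is the product of $\Z_p^{[K_v:\Q_p]}$ and a finite group. If
$v$ is archimedean then the characters of finite order are those of the
component group.
\end{proof}

Now let $w \nmid d$ be a finite place of good reduction. The image of
$\delta$ in $H^1(K_w,E[d])$ is then the group of unramified classes. So
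$\Ob_d$ vanishes on this group, and it is its own annihilator. We fix
an element $\tau_w$ of the inertia group that maps to a topological
generator of its tame quotient. Then $\eta \mapsto \eta(\tau_w)$ is a
well defined homomorphism $H^1(K_w,E[d]) \to E[d]$, whose kernel is the
group of unramified classes.

\begin{Lemma}
\label{lem:tame}
Suppose in addition that $E[d] \subset E(K_w)$. Let
$\phi : E[d] \to \Q/\Z$ be a character of order $d$. Then there exists
$y \in H^1(K_w,E[d])$ such that
\[ \inv_w(y \cup \eta) = \phi(\eta(\Frob_w)) \]
for all unramified $\eta$. Moreover $y(\tau_w)$ has order $d$ and lies
in the kernel of $\phi$.
\end{Lemma}
\begin{proof}
Since $\mu_d \subset K_w$, the $\Z/d\Z$-module $\Hom(G_{K_w},\Z/d\Z)$
has a basis $a,b$ with $a$ unramified and $a(\Frob_w) = b(\tau_w) = 1$.
By duality $b \cup a$ generates $H^2(K_w,\Z/d\Z)$. So there is an
injection $\theta : \mu_d \to \Q/\Z$ such that
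$\inv_w(bt \cup as) = \theta(e_d(t,s))$ for all $s,t \in E[d]$. We take
$y = bt$, where $\theta(e_d(t,-)) = \phi$. Then $t$ has order $d$, and
$\phi(t) = 0$ since $e_d$ is alternating.
\end{proof}

\section{Locally trivial classes}
\label{sec:loc}

Let $\eta \in H^1_{\loc}(K,E[d])$. We use the same letter for a cocycle
representing $\eta$. Chebotarev's theorem shows that
\begin{equation}
\label{cyc}
\eta(g) \in (g-1)E[d] \quad \text{ for all } g \in G_K.
\end{equation}
In particular $\eta$ is inflated from $G = \Gal(K(E[d])/K)$, and its
restriction to each cyclic subgroup of $G$ is trivial.

\begin{Lemma}
\label{lem:vanish}
Suppose that $d$ is square-free, or that $G$ contains
$\SL_2(\Z/d\Z)$. Then every cocycle satisfying~\eqref{cyc} is a
coboundary. In particular $H^1_{\loc}(K,E[d]) = 0$.
\end{Lemma}
\begin{proof}
In the first case we may assume that $d = \ell$ is prime. Restriction
to a Sylow $\ell$-subgroup of $G \subset \GL_2(\Z/\ell\Z)$ is
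injective, and this subgroup is cyclic.

In the second case let $t_1,t_2$ be a basis for $E[d]$. Let $g_1 \in G$
fix $t_1$ and send $t_2$ to $t_1 + t_2$, and let $g_2 \in G$ fix $t_2$
and send $t_1$ to $t_1 + t_2$. By~\eqref{cyc} we have
$\eta(g_i) = a_i t_i$ for some integers $a_i$. After subtracting the
coboundary of $a_2 t_1 + a_1 t_2$, the cocycle vanishes on $g_1$ and
$g_2$, and hence on $\SL_2(\Z/d\Z)$. Since this subgroup is normal, it
fixes all the values of $\eta$. Therefore $\eta = 0$.
\end{proof}

\begin{Lemma}
\label{lem:places}
Let $\eta \in H^1_{\loc}(K,E[d])$.
\begin{enumerate}
\item If $v$ is archimedean, or $v \nmid d$ is a place of good
reduction, then $\eta_v = 0$.
\item If $E$ has multiplicative reduction at $v$, and either the
reduction is split or $d$ is odd, then $\eta$ has trivial image in
$H^1(K_v,E)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The decomposition group at $v$ in $G$ is cyclic.

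(ii) If the reduction is split then the Tate parametrisation gives an
exact sequence $0 \to \mu_d \to E[d] \to \Z/d\Z \to 0$ of
$G_{K_v}$-modules. By~\eqref{cyc} the cocycle $\eta_v$ takes values in
$\mu_d$. The map $\mu_d \to E(\Kbar_v)$ factors through
$\Kbar_v^\times$, and so we are done by Hilbert's theorem 90. In the
non-split case the same argument applies over a quadratic extension of
$K_v$, and restriction to this extension is injective on classes of odd
order.
\end{proof}

For $d$ a prime power, the group $H^1_{\loc}(K,E[d])$ can be non-zero.
However it comes from a level that is independent of $d$.

\begin{Lemma}
\label{lem:bounded}
Let $\ell$ be a prime. There is a power $m$ of $\ell$ such that, for
all sufficiently large powers $d$ of $\ell$, we have
$H^1_{\loc}(K,E[d]) \subset \iota H^1(K,E[m])$.
\end{Lemma}
\begin{proof}
The image of $G_K$ acting on the $\ell$-adic Tate module contains an
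open subgroup of the scalars $\Z_\ell^\times$; see \cite{Bog}. We pick
such a scalar $\lambda \not= 1$, and let $m$ be the exact power of
$\ell$ dividing $\lambda - 1$. A central element of a group acts
trivially on its cohomology. Therefore $m$ kills $H^1(G,E[d])$ for
every power $d$ of $\ell$.

We fix a place $w \nmid \ell$ of good reduction, and take $d$ so large
that $d/m$ kills the finite group $E(K_w)[\ell^\infty]$. Let
$\eta \in H^1_{\loc}(K,E[d])$, and let $\eta' \in H^1(K,E[d/m])$ be its
image under multiplication by $m$. The image of $\eta'$ in
$H^1(K,E[d])$ is $m \eta = 0$. By the exact sequence
$0 \to E[d/m] \to E[d] \to E[m] \to 0$ we have
$\eta' = \delta_{d/m}(T)$ for some $T \in E(K)[m]$. Since $\eta_w = 0$
we have $T = (d/m)Q$ for some $Q \in E(K_w)$. Then $Q$ has $\ell$-power
order, and so $T = 0$. Thus $\eta' = 0$, and $\eta$ comes from
$H^1(K,E[m])$.
\end{proof}

\section{Classes with prescribed obstruction}
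\label{sec:con}

In this section we fix $d \ge 2$ and write $\Ob = \Ob_d$. We call a
finite set of places $S$ {\em admissible} if it contains the
archimedean places, the places dividing $d$, and the places of bad
reduction. Let $H_S \subset H^1(K,E[d])$ be the group of classes
unramified outside $S$. It is finite and contains $\delta(E(K))$. We
abbreviate $\inv_v(\xi_v \cup \eta_v)$ as $(\xi,\eta)_v$.

For $\Lambda$ a subgroup of $E(K)$, we let $H^1_\Lambda(K,E[d])$ be the
group of classes $\eta$ such that $\eta_w \in \delta(\Lambda)$ for all
but finitely many places $w$. Taking $\Lambda = 0$ gives
$H^1_{\loc}(K,E[d])$.

\begin{Proposition}
\label{prop:main}
Let $S$ be admissible, and let $\Lambda$ be a subgroup of $E(K)$.
Suppose that the classes $y_v \in H^1(K_v,E[d])$, for $v \in S$,
satisfy
\[ \sum_{v \in S} \inv_v \Ob(y_v) = 0 \quad \text{ and } \quad
   \sum_{v \in S} (y_v,\eta)_v = 0
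   \text{ for all } \eta \in H^1_\Lambda(K,E[d]). \]
Then there exists $\xi \in H^1(K,E[d])$ such that
\begin{enumerate}
\item $\xi_v = y_v$ for all $v \in S$,
\item $(\xi,\delta P)_w = 0$ for all $w \notin S$ and $P \in \Lambda$,
\item $\Ob(\xi_w) = 0$ for all $w \notin S$.
\end{enumerate}
\end{Proposition}

The first two conditions are linear, and may be achieved by duality.
This introduces ramification outside $S$, at which the third condition
may fail. We repair it using two further primes.

\subsection{Global duality}
The Poitou--Tate theorem \cite[Theorem I.4.10]{Milne} says that, for
$S$ admissible, the image of $H_S$ in $\bigoplus_{v \in S}
H^1(K_v,E[d])$ is its own annihilator. We need the following standard
consequence.

\begin{Lemma}
\label{lem:PT}
Let $S$ be admissible, and let $W$ be a finite set of places disjoint
from $S$. Suppose that the local classes $y_v$, for $v \in S \cup W$,
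satisfy $\sum_{v \in S \cup W} (y_v,\eta)_v = 0$ for all
$\eta \in H_S$. Then there exists $x \in H_{S \cup W}$ with $x_v = y_v$
for $v \in S$, and $x_w - y_w$ unramified for $w \in W$.
\end{Lemma}
\begin{proof}
Inside $\bigoplus_{v \in S \cup W} H^1(K_v,E[d])$, let $I$ be the image
of $H_{S \cup W}$, and let $J$ be the sum of the unramified subgroups
at the places in $W$. Then $(I+J)^\perp = I \cap J^\perp$ is the image
of $H_S$. Therefore $(y_v) \in I + J$.
\end{proof}

\subsection{Auxiliary primes}
The next lemma shows that we may alter a class at any number of places,
at the cost of one new ramified prime, provided that the alterations
are all made in the same direction.

\begin{Lemma}
\label{lem:aux}
Let $S$ and $W$ be as in Lemma~\ref{lem:PT}. Let
$\phi : E[d] \to \Q/\Z$ be a character of order $d$, and let
$k_w \in \Z$ for $w \in W$. Then there is a place $u \notin S \cup W$
and a class $x \in H_{S \cup W \cup \{u\}}$ such that
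\begin{enumerate}
\item $x_v = 0$ for all $v \in S$,
\item for $w \in W$ the class $x_w$ is unramified, and
$(x,\eta)_w = k_w \phi(\eta(\tau_w))$ for all $\eta \in H^1(K_w,E[d])$,
\item $x(\tau_u)$ has order $d$ and lies in the kernel of $\phi$,
\item $(\delta P)_u = 0$ for all $P \in E(K)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We put $y_v = 0$ for $v \in S$. For $w \in W$, local duality gives a
class $y_w$ with $(y_w,\eta)_w = k_w \phi(\eta(\tau_w))$ for all
$\eta$. It annihilates the unramified classes, and so is unramified.

We extend each $w \in W$ to $\Kbar$, so that $\tau_w \in G_K$. These
elements act trivially on $E[d]$. We put
\[ g = \prod_{w \in W} \tau_w^{k_w} \in G_{K(E[d])}, \]
where the product is taken in any order. Each $\eta \in H_{S \cup W}$
restricts to a homomorphism $G_{K(E[d])} \to E[d]$. The intersection of
the kernels cuts out a finite Galois extension $L/K$. By Chebotarev's
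theorem there is a place $u \notin S \cup W$, and an extension of $u$
to $\Kbar$, such that $\Frob_u$ and $g$ agree on $L$. Then
$E[d] \subset E(K_u)$ and
\begin{equation}
\label{frob}
\eta(\Frob_u) = \sum_{w \in W} k_w \eta(\tau_w)
\quad \text{ for all } \eta \in H_{S \cup W}.
\end{equation}
Taking $\eta = \delta P$, which is unramified outside $S$, proves (iv).

Let $y_u$ be given by Lemma~\ref{lem:tame} applied to $-\phi$.
By~\eqref{frob} we have
$\sum_{v \in S \cup W \cup \{u\}} (y_v,\eta)_v = 0$ for all
$\eta \in H_{S \cup W}$. We now apply Lemma~\ref{lem:PT} to the sets
$S \cup W$ and $\{u\}$. The resulting class $x$ agrees with $y_v$ for
$v \in S \cup W$, and satisfies $x(\tau_u) = y_u(\tau_u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Since $H_S$ is finite, there is a finite set of places $W$, disjoint
from $S$, such that every $\eta$ in the kernel of
\begin{equation}
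\label{locmap}
H_S \to \bigoplus_{w \in W} H^1(K_w,E[d])/\delta(\Lambda)
\end{equation}
satisfies $\eta_w \in \delta(\Lambda)$ for all $w \notin S$. By
hypothesis the character $\eta \mapsto -\sum_{v \in S} (y_v,\eta)_v$ of
$H_S$ vanishes on this kernel. It is therefore the pull back of a
character of the right hand side of~\eqref{locmap}. By local duality
there are classes $y_w$ for $w \in W$, each annihilating
$\delta(\Lambda)$, such that $\sum_{v \in S \cup W} (y_v,\eta)_v = 0$
for all $\eta \in H_S$. Lemma~\ref{lem:PT} gives a class
$\xi_0 \in H_{S \cup W}$. It satisfies (i). It also satisfies (ii),
since outside $S$ the unramified classes annihilate $\delta(\Lambda)$.

Let $\phi_1,\phi_2$ be a basis for the $\Z/d\Z$-module
$\Hom(E[d],\Q/\Z)$, and let $w \in W$. By Lemma~\ref{lem:local} there
is an unramified class $z_w$ with $\Ob(\xi_{0,w} + z_w) = 0$. The
character $(z_w,-)_w$ vanishes on the unramified classes, and so
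factors through $\eta \mapsto \eta(\tau_w)$. Extending it to $E[d]$, we
obtain integers $k_{w,1}$ and $k_{w,2}$ such that
\begin{equation}
\label{twoparts}
(z_w,\eta)_w = k_{w,1} \phi_1(\eta(\tau_w))
             + k_{w,2} \phi_2(\eta(\tau_w))
\end{equation}
for all $\eta \in H^1(K_w,E[d])$.

We apply Lemma~\ref{lem:aux} to $W$, $\phi_1$ and the $k_{w,1}$. This
gives a place $u_1$ and a class $x_1$. Let $\xi_1 = \xi_0 + x_1$. The
point $t = \xi_1(\tau_{u_1}) = x_1(\tau_{u_1})$ has order $d$ and is
killed by $\phi_1$. Therefore $\phi_2(t)$ has order $d$. By
Lemma~\ref{lem:local} the class $\Ob(\xi_{1,u_1})$ is killed by $d$. So
there is an integer $k_{u_1,2}$ such that
\begin{equation}
\label{fixu1}
\inv_{u_1} \Ob(\xi_1) + k_{u_1,2} \, \phi_2(t) = 0.
\end{equation}
We next apply Lemma~\ref{lem:aux} to $W \cup \{u_1\}$, $\phi_2$ and the
$k_{w,2}$. This gives a place $u_2$ and a class $x_2$. We claim that
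$\xi = \xi_0 + x_1 + x_2$ has the required properties.

Condition (i) holds since $x_1$ and $x_2$ are trivial on $S$. Condition
(ii) holds since $x_i$ is unramified away from $u_i$, whereas
$\delta(\Lambda)$ is trivial at $u_i$. It remains to check (iii). If
$w \in W$ then $(x_1 + x_2)_w = z_w$ by~\eqref{twoparts}, and so
$\Ob(\xi_w) = 0$. At $u_1$ the class $x_2$ is unramified, and so
by~\eqref{quad} and~\eqref{fixu1},
\[ \inv_{u_1} \Ob(\xi) = \inv_{u_1} \Ob(\xi_1) + (x_2,\xi_1)_{u_1} = 0. \]
Outside $S \cup W \cup \{u_1,u_2\}$ the class $\xi$ is unramified, and
so has trivial obstruction. Finally, the local invariants of $\Ob(\xi)$
sum to zero, and by hypothesis so do those at the places in $S$.
Therefore the invariant at $u_2$ is also zero. \qed

\subsection{Proof of Theorem~\ref{thm3}}
If $\alpha = \Ob_d(\xi)$ then the localisations of $\xi$ satisfy the
stated conditions, by the reciprocity law for $\xi \cup \eta$.
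Conversely, suppose we are given the classes $\xi_v$. Let $S$ be an
admissible set containing all places with $\alpha_v \not= 0$. By
Lemma~\ref{lem:places}(i) each $\eta \in H^1_{\loc}(K,E[d])$ is locally
trivial outside $S$. So Proposition~\ref{prop:main} applies with
$\Lambda = 0$ and $y_v = \xi_v$. It gives a class whose obstruction has
the same local invariants as $\alpha$, and hence is equal to $\alpha$.
\qed

\section{Proof of Theorem~\ref{thm1}}
\label{sec:pf1}

It is clear that (i) implies (ii), and Lemma~\ref{lem:crit} shows that
(ii) and (iii) are equivalent. We assume (ii) and (iii), and prove (i).

The primary components $\alpha_\ell$ of $\alpha$ also satisfy the
hypotheses. Suppose that each $\alpha_\ell$ is split by a torsor
$C_\ell$ of $\ell$-power order, and let $C = \sum C_\ell$ in
$H^1(K,E)$. Each $C_\ell$ is a multiple of $C$, and so there is a
non-constant morphism $C \to C_\ell$. Therefore $C$ splits $\alpha$. So
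it suffices to show that if $n$ is a power of a prime $\ell$, then
$\alpha$ is in the image of $\Ob_d$ for some power $d$ of $\ell$. We
use Theorem~\ref{thm3}, taking $\xi_v = 0$ whenever $\alpha_v = 0$.

If $n = \ell$ then we take $d = \ell$. The classes $\xi_v$ exist by
Lemmas~\ref{lem:local} and~\ref{lem:crit}, and
$H^1_{\loc}(K,E[\ell]) = 0$ by Lemma~\ref{lem:vanish}.

Now suppose that $\ell^2 \mid n$. Let $m$ be as in
Lemma~\ref{lem:bounded}. For each $v$ with $\alpha_v \not= 0$ we choose
$C_v \in H^1(K_v,E)$ and $P_v \in E(K_v)$ with
$\langle P_v,C_v \rangle = \alpha_v$, as follows. If $v \nmid \ell$
(including the case where $v$ is real) then we take $C_v$ of order
$n_v$, and use Lemma~\ref{lem:local}. If $v \mid \ell$ then $E(K_v)$
surjects onto $\Z_\ell$, and so we may take $C_v$ of order $m n_v$. In
this case Lemma~\ref{lem:local} allows us to take $P_v \in mE(K_v)$.

Let $d$ be a power of $\ell$ that is divisible by $m^2 n$, and is large
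enough for Lemma~\ref{lem:bounded} to apply. By Lemma~\ref{lem:local}
we may lift $C_v$ to a class $\xi'_v \in H^1(K_v,E[mn])$ with trivial
obstruction. We put
\[ \xi_v = \iota \xi'_v + \delta_d P_v \in H^1(K_v,E[d]). \]
By~\eqref{level} and~\eqref{shift} we have
$\Ob_d(\xi_v) = \langle P_v,C_v \rangle = \alpha_v$. Since $d/m$ kills
$E[mn]$, the image of $\xi_v$ under $\pi : E[d] \to E[m]$ is
$\delta_m P_v$.

Let $\eta \in H^1_{\loc}(K,E[d])$, and write $\eta = \iota \eta'$ with
$\eta' \in H^1(K,E[m])$. Then
\[ \xi_v \cup \eta_v = \delta_m P_v \cup \eta'_v
   = \langle P_v, C_\eta \rangle. \]
We claim that this is zero for each $v$ with $\alpha_v \not= 0$. If
$v \mid \ell$ then this is because $P_v \in mE(K_v)$. At the other
places it suffices to show that $C_\eta$ is trivial over $K_v$. For $v$
real this is Lemma~\ref{lem:places}(i). For $v$ finite and
$\ell \in \{2,3\}$ it follows from Lemma~\ref{lem:places} and our
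hypothesis on the reduction of $E$. Finally let $v$ be finite and
$\ell \ge 5$. By (iii) there is a point of order $\ell$ in $E(K_v)$. So
the reduction is not additive, since otherwise $E(K_v)$ would have a
pro-$p$ subgroup of index at most $4$, with $p \not= \ell$. Therefore
Lemma~\ref{lem:places} applies again.

This proves the claim, and so $\alpha$ is in the image of $\Ob_d$ by
Theorem~\ref{thm3}. \qed

\section{Proof of Theorem~\ref{thm2}}
\label{sec:pf2}

We use classes in $H^1(K,E[2])$ that become locally trivial almost
everywhere on passing to a higher level. Classes of this kind were used
by Creutz \cite{Creutz} to give counterexamples to local-global
divisibility. We arrange that there is exactly one exceptional place.

\subsection{The elliptic curve}
Let $E_0/\Q$ be an elliptic curve whose mod $8$ Galois representation
is surjective. We identify $E_0[8]$ with the additive group of
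$\Z[\omega]/(8)$, where $\omega$ is a primitive cube root of unity, and
write $c$ for the automorphism induced by complex conjugation on
$\Z[\omega]$. Let
\[ V = \{ 1 + 4bc : b \in \Z[\omega]/(2) \}, \qquad
   \Gamma = V \rtimes \langle \omega \rangle \subset \GL_2(\Z/8\Z). \]
Since $\omega (bc) \omega^{-1} = \omega^2 bc$ we have
$\Gamma \cong A_4$. The subgroup $V$ acts trivially on $E_0[2]$.
Moreover $V$ and $E_0[2]$ are isomorphic irreducible $\Gamma$-modules.
We note that
\begin{equation}
\label{image}
E_0[2] \subset (\pm \gamma - 1)E_0[8]
\quad \text{ for all } 1 \not= \gamma \in \Gamma.
\end{equation}
Indeed if $\gamma$ has order $3$ then $\pm \gamma - 1$ is invertible.
If $\gamma = 1 + 4bc$ with $b \not= 0$, then $\gamma - 1$ has image
$E_0[2]$, and $-\gamma - 1 = -2(1 + 2bc)$ has image $E_0[4]$.

Let $L_0 = \Q(E_0[8])$, and let $K_0$ be the fixed field of $\Gamma$.
Let $\Sigma_0$ consist of the archimedean places of $K_0$, the places
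above $2$, and the places of bad reduction for $E_0$. By weak
approximation and Krasner's lemma there is an extension $K/K_0$ of
degree $12$ with the following two properties. For each
$u \in \Sigma_0$, the algebra $K \otimes K_{0,u}$ is a product of
copies of the completion of $L_0$ above $u$. Secondly, $K/K_0$ is
totally ramified at some prime that is unramified in $L_0$. Then
$L = K(E_0[8])$ has Galois group $\Gamma$ over $K$, and every place in
the set $\Sigma$ of places of $K$ above $\Sigma_0$ splits completely
in $L$.

Let $R/K$ be a ray class field whose modulus is supported on $\Sigma$,
and is so large that the elements congruent to $1$ are squares at every
place in $\Sigma$. Since $V$ is the commutator subgroup of $\Gamma$, it
fixes $L \cap R$. By Chebotarev's theorem there is a prime
$v \notin \Sigma$ that splits completely in $R$, and whose Frobenius in
$\Gamma$ is a non-trivial element of $V$. This prime has a generator
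$\varpi$ that is a square at every place in $\Sigma$. The extension
$K(\sqrt{\varpi})/K$ is ramified only at $v$. We let $E/K$ be the
quadratic twist of $E_0$ by $\varpi$.

An element $\tau$ of the inertia group at $v$ acts as $-1$ on
$E[2^\infty]$, and $G_{K_v}$ acts trivially on $E[2] = E_0[2]$. Since
$v \nmid 2$ it follows that
\begin{equation}
\label{EKv}
E(K_v) = E[2] \times D
\end{equation}
where $D$ is $2$-divisible.

\subsection{The cohomology classes}
Since $\Gamma/V$ has odd order, we have
$H^1(\Gamma,E[2]) = \Hom_\Gamma(V,E[2])$. This group has order $4$, and
its non-zero elements are isomorphisms. Let $B \subset H^1(K,E[2])$ be
its inflation. By our choice of the Frobenius at $v$, localisation maps
$B$ onto the group of unramified classes in $H^1(K_v,E[2])$.

\begin{Lemma}
\label{lem:B}
If $\eta \in B$ and $u \not= v$ then $\eta$ has trivial image in
$H^1(K_u,E[8])$.
\end{Lemma}
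\begin{proof}
If $u$ splits completely in $L$ then $\eta_u = 0$. Otherwise
$u \notin \Sigma$, so both $\eta$ and $E[8]$ are unramified at $u$, and
$\Frob_u$ acts on $E[8]$ as $\pm \gamma$ for some
$1 \not= \gamma \in \Gamma$. By~\eqref{image} we have
$\eta(\Frob_u) \in (\Frob_u - 1)E[8]$.
\end{proof}

\subsection{The Brauer class}
Let $u_1$ and $u_2$ be distinct finite places that split completely in
$K(E[8])$. Let $\alpha \in \Br(K)$ have invariants $1/2$, $1/8$ and
$3/8$ at $v$, $u_1$ and $u_2$, and invariant zero elsewhere. Then
$\alpha$ has order $8$, and satisfies conditions (ii) and (iii) of
Theorem~\ref{thm1}.

Suppose that $\alpha$ is split by a torsor under $E$, so that
$\alpha = \Ob_d(\xi)$ for some $d$ and $\xi$. Applying
Lemma~\ref{lem:local} at $u_1$ shows that $8 \mid d$. Let
$\pi : E[d] \to E[2]$ be multiplication by $d/2$. For $\eta \in B$ the
class $\pi \xi \cup \eta = \xi \cup \iota \eta$ is locally trivial away
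from $v$, by Lemma~\ref{lem:B}. By reciprocity it is also trivial at
$v$. The unramified classes in $H^1(K_v,E[2])$ form their own
annihilator, since $E[2]$ is unramified and $v \nmid 2$. Therefore
$\pi \xi$ is unramified at $v$.

Let $e$ be the order of $C_\xi$ in $H^1(K_v,E)$. By~\eqref{EKv} and
duality we have $4 \nmid e$. Since $e \mid d$ and $8 \mid d$, it
follows that $d/2$ kills $E[e]$. By Lemma~\ref{lem:local} we may write
$\xi_v = \iota \xi' + \delta_d P$, where $\xi' \in H^1(K_v,E[e])$ has
trivial obstruction and $P \in E(K_v)$. Then
\[ \pi \xi_v = \delta_2 P \qquad \text{ and } \qquad
   \alpha_v = \langle P, C_\xi \rangle. \]
We write $P = T + P'$ with $T \in E[2]$ and $P' \in D$. If $2Q = T$
then $(\delta_2 P)(\tau) = \tau Q - Q = -T$. Since $\pi \xi_v$ is
unramified we deduce that $T = 0$. So $P$ is divisible by every power
of $2$, and $\alpha_v$ has odd order. This contradicts our choice of
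$\alpha$, and completes the proof of Theorem~\ref{thm2}. \qed

\section{Proof of Theorem~\ref{thm4}}
\label{sec:pf4}

We may assume that $n \ge 2$. We realise $\alpha_1, \ldots, \alpha_9$
as values of the Tate pairing, and $\alpha_{10}$ as a value of $\Ob_n$.
The elliptic curve comes from the classical construction of a plane
cubic through nine points.

\subsection{Cubics through nine points}
Let $U \subset (\PP^2)^9$ be the open set of tuples
$u = (p_0, \ldots, p_8)$ of distinct points that lie on a unique cubic,
this cubic being smooth. Let $E_u$ be the cubic, with origin $p_0$. We
define points $P_1, \ldots, P_9$ on $E_u$ by putting $P_i = p_i$ for
$i \le 8$, and requiring that $2(0) + (P_9)$ is linearly equivalent to
a hyperplane section.

Conversely, let $E$ be an elliptic curve over a field $F \supset K$,
and let $P_1, \ldots, P_9 \in E(F)$. Suppose that
\begin{equation}
\label{general}
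0, P_1, \ldots, P_8 \text{ are distinct} \quad \text{ and } \quad
P_1 + \ldots + P_8 \not= 3P_9.
\end{equation}
We embed $E$ in $\PP^2$ using the divisor $2(0) + (P_9)$. The second
condition in~\eqref{general} says that no other cubic passes through
$0,P_1, \ldots,P_8$. So $(E;P_1, \ldots,P_9)$ comes from a point of
$U(F)$.

Let $M = E[n]$. We pick $Q_i$ with $nQ_i = P_i$, and put
$c_i(g) = gQ_i - Q_i$. The cocycles $c_1, \ldots, c_9$, and the action
on $M$, define a homomorphism
\[ \rho : G_F \to M^9 \rtimes \GL(M). \]
We say that $u$ is {\em full} if the image of $\rho$ contains
$M^9 \rtimes \SL(M)$.

\begin{Lemma}
\label{lem:hilbert}
For any finite set of places $S_1$, the full points of $U(K)$ are dense
in $\prod_{v \in S_1} U(K_v)$.
\end{Lemma}
\begin{proof}
We first work over ${\mathbb C}$. Let $Y$ be the ninth fibre power of
the family of smooth curves $y^2 = x^3 + ax + b$. The monodromy group
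of the $n$-division points of the nine tautological sections over $Y$
is $M^9 \rtimes \SL(M)$. Indeed loops in a fibre of $Y$ give $M^9$, and
loops in the zero section give $\SL(M)$. Let $Z$ parametrise a point of
$U$ together with such a Weierstrass equation for $E_u$. Then $Z$ is a
${\mathbb G}_m$-torsor over $U$, and a $\PGL_3$-torsor over the open
subset of $Y$ defined by~\eqref{general}. Since these groups are
connected, the geometric monodromy group over $U$ is also
$M^9 \rtimes \SL(M)$.

It follows that every point of $U(K)$ outside a thin set is full. Since
$U$ is rational, Hilbert's irreducibility theorem with weak
approximation \cite{Ek} shows that the complement of a thin set is
dense in $\prod_{v \in S_1} U(K_v)$.
\end{proof}

\begin{Lemma}
\label{lem:full}
Let $u \in U(K)$ be full, let $E = E_u$, and let $\Lambda$ be the group
generated by $P_1, \ldots, P_9$. Then
$H^1_\Lambda(K,E[n]) = \delta(\Lambda)$.
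\end{Lemma}
\begin{proof}
The image of $\rho$ is $M^9 \rtimes G$ for some $G \supset \SL(M)$. Let
$\eta \in H^1_\Lambda(K,E[n])$. By Chebotarev's theorem we have
\begin{equation}
\label{cycLambda}
\eta(g) \in \Z c_1(g) + \ldots + \Z c_9(g) + (g-1)M
\quad \text{ for all } g \in G_K.
\end{equation}
So $\eta$ vanishes on the kernel of $\rho$, and is inflated from
$M^9 \rtimes G$. Its restriction to $M^9$ is a $G$-equivariant
homomorphism $M^9 \to M$. The only endomorphisms of $M$ commuting with
$\SL(M)$ are the scalars. So after subtracting an integer linear
combination of the $c_i$, which preserves~\eqref{cycLambda}, we may
suppose that $\eta$ is inflated from $G$. Each element of $G$ lifts to
some $g \in G_K$ with $c_1(g) = \ldots = c_9(g) = 0$. Therefore $\eta$
satisfies~\eqref{cyc}, and is a coboundary by Lemma~\ref{lem:vanish}.
\end{proof}

\subsection{Local conditions}
Let $S_1$ be the finite set of places at which at least one of
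$\alpha_1, \ldots, \alpha_{10}$ is non-zero.

\begin{Lemma}
\label{lem:open}
For each $v \in S_1$ there is a non-empty open set
$\Omega_v \subset U(K_v)$ such that, for all $u \in \Omega_v$, there
exists $y_v \in H^1(K_v,E_u[n])$ with
\[ \delta P_i \cup y_v = \alpha_{i,v} \text{ for } 1 \le i \le 9,
   \qquad \Ob_n(y_v) = \alpha_{10,v}. \]
\end{Lemma}
\begin{proof}
It suffices to find a surjective homomorphism
$\chi : E_u(K_v) \to \Br(K_v)[n]$ with $\chi(P_i) = \alpha_{i,v}$ for
$1 \le i \le 9$. Indeed by duality $\chi = \langle -,C \rangle$ for
some $C \in H^1(K_v,E_u)[n]$, and by Lemma~\ref{lem:local} some lift of
$C$ has obstruction $\alpha_{10,v}$.

We first find one such point $u$. If $v$ is finite then we take $E$ to
be the Tate curve with $E(K_v) = K_v^\times/\varpi^{n\Z}$, where
$\varpi$ is a uniformiser, and let $\chi$ be induced by the valuation
mod $n$. If $v$ is real then $n$ is even. In this case we take $E$ with
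two real components, and let $\chi$ be the character of the component
group. In both cases the fibres of $\chi$ are infinite. So we may
choose $P_i \in \chi^{-1}(\alpha_{i,v})$ satisfying~\eqref{general}.
This gives a point $u_0 \in U(K_v)$. We also choose $P_0 \in E(K_v)$
such that $\chi(P_0)$ generates $\Br(K_v)[n]$.

By the implicit function theorem, $P_0$ extends to a continuous section
of the family $E_u$ over a neighbourhood of $u_0$ in $U(K_v)$. By
Krasner's lemma, applied to the finite \'etale cover parametrising the
$n$-division points of $0,P_0, \ldots, P_9$, for $u$ close to $u_0$
there is an isomorphism of Galois modules $E_u[n] \cong E_{u_0}[n]$
under which the classes $\delta P_0, \ldots, \delta P_9$ correspond.
Therefore $P_0, \ldots, P_9$ satisfy the same relations in
$E_u(K_v)/nE_u(K_v)$ as they do when $u = u_0$. So the values
$\chi(P_i)$ define a character of the subgroup they generate. Any
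extension of this character to $E_u(K_v)/nE_u(K_v)$ has the required
properties. (If $v$ is real then this group has order at most $2$, and
so the extension still takes values in $\Br(K_v)$.)
\end{proof}

\subsection{Completion of the proof}
By Lemma~\ref{lem:hilbert} there is a full point $u \in U(K)$ that lies
in $\Omega_v$ for all $v \in S_1$. Let $E = E_u$, and let $\Lambda$ be
generated by $P_1, \ldots, P_9$. Let $S \supset S_1$ be admissible for
$E$ and $d = n$. We take $y_v$ as in Lemma~\ref{lem:open} for
$v \in S_1$, and $y_v = 0$ for $v \in S \setminus S_1$. The reciprocity
law for $\alpha_1, \ldots, \alpha_{10}$ gives
\[ \sum_{v \in S} (y_v,\delta P_i)_v = 0 \text{ for } 1 \le i \le 9,
   \qquad \sum_{v \in S} \inv_v \Ob_n(y_v) = 0. \]
By Lemma~\ref{lem:full} these are the hypotheses of
Proposition~\ref{prop:main}. Let $\xi \in H^1(K,E[n])$ be the resulting
class, and let $C = C_\xi$. Comparing local invariants shows that
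\[ \langle P_i, C \rangle = \alpha_i \text{ for } 1 \le i \le 9,
   \qquad \Ob_n(\xi) = \alpha_{10}. \]
Therefore all ten classes belong to $\Br(C/K)$. Since $C$ is killed by
$n$ in $H^1(K,E)$, this proves Theorem~\ref{thm4}. \qed

\end{document}
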